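# The inviscid limit of the spherically symmetric Navier–Stokes equations with constant viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that spherically symmetric finite-energy weak solutions of the isentropic Navier–Stokes equations with constant viscosity coefficients converge strongly, along a subsequence, to a global weak solution of the Euler equations as the viscosity vanishes. The result holds for every such family with bounded initial energy, in every dimension $N\ge2$, for every $\gamma>1$ and every far-field density $\bar\rho\ge0$. The origin is included, and the data may be large, discontinuous and contain vacuum. This settles a problem left open by Chen and Wang. The proof rests on a local compactness theorem that uses only the energy bounds, and not the Bresch–Desjardins entropy.

## 1. Introduction

Consider, in $\mathbb R^N$,
$$
\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad
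(\rho\mathbf u)_t+\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\mu\Delta\mathbf u+(\mu+\lambda)\nabla\operatorname{div}\mathbf u, \tag{1.1}
$$
with constant $\mu,\lambda$ and $p=\kappa\rho^\gamma$, $\gamma>1$. Put $\theta=(\gamma-1)/2$. After rescaling the density, $\kappa=\theta^2/\gamma$.

A flow is spherically symmetric if $\rho=\rho(t,r)$ and $\mathbf u=u(t,r)\mathbf x/r$, where $r=|\mathbf x|$. The viscous force is then $\varepsilon\nabla\operatorname{div}\mathbf u$ with $\varepsilon=2\mu+\lambda>0$. The Euler equations are the case $\varepsilon=0$.

For $\bar\rho\ge0$ define the relative energy
$$
E[\rho,\mathbf m]=\int_{\mathbb R^N}\Big(\frac{|\mathbf m|^2}{2\rho}+\frac{p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)}{\gamma-1}\Big)d\mathbf x .
$$
A *finite-energy solution* with data $(\rho_0,\mathbf m_0)$ is a spherically symmetric pair $\rho\ge0$, $\mathbf u\in L^2_{\rm loc}([0,\infty);H^1_{\rm loc})$ that solves the Cauchy problem for (1.1) in distributions and satisfies
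$$
E[\rho,\rho\mathbf u](t)+\varepsilon\int_0^t\!\!\int|\nabla\mathbf u|^2\le E[\rho_0,\mathbf m_0]<\infty\quad\text{for a.e. }t. \tag{1.2}
$$
This is the usual energy inequality, because $\int|\nabla\mathbf u|^2=\int(\operatorname{div}\mathbf u)^2$ for radial fields with $\nabla\mathbf u\in L^2$.

### Previous results

In one dimension, Chen and Perepelitsa [CP1] proved the inviscid limit for large data. They treat smooth solutions with positive density, whose data satisfy, among other conditions,
$$
\varepsilon^2\int\rho_0^{-3}|\partial_x\rho_0|^2\,dx\le C. \tag{1.3}
$$
Their proof propagates (1.3), following Kanel' [Ka]. Other viscosities and pressure laws are treated in [HPW, SS], and limits of small total variation in [CKV].

Spherically symmetric finite-energy Euler solutions were constructed without physical viscosity in [LW, CP2, CS, Sc]. Chen and Wang [CW] obtained such solutions, with $\bar\rho>0$, as limits of Navier–Stokes flows. Their viscosities depend on the density and satisfy the Bresch–Desjardins relation [BD], which yields an estimate for $\nabla\rho$. Their viscous solutions are specially constructed from regularized data. The method extends to self-gravitating gases [CHWY]. The recent multidimensional result [CCVW] on planar shocks also assumes this relation.

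Constant viscosities do not satisfy the relation. Remark 2.7 of [CW] states the inviscid limit in this case as an open problem, because no uniform estimate on the derivative of the density is available.

### Results

**Theorem 1.** *Let $N\ge2$, $\gamma>1$ and $\bar\rho\ge0$. Let $\varepsilon\to0$ along a sequence, and let $(\rho^\varepsilon,\mathbf u^\varepsilon)$ be any finite-energy solutions of (1.1). Suppose that their data converge weakly in $L^1_{\rm loc}$ to $(\rho_0,\mathbf m_0)$ and that their initial energies converge to some $E_*<\infty$. Then, along a subsequence and for all $T,R<\infty$,*
$$
\rho^\varepsilon\to\rho\ \text{ in }L^\gamma((0,T)\times B_R),\qquad
\sqrt{\rho^\varepsilon}\,\mathbf u^\varepsilon\to\sqrt\rho\,\mathbf u\ \text{ in }L^2((0,T)\times B_R).
$$
*The limit is a weak solution of the Euler equations on $[0,\infty)\times\mathbb R^N$ with data $(\rho_0,\mathbf m_0)$, and $E[\rho,\rho\mathbf u](t)\le E_*$ for a.e. $t$.*

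In particular, one may use the same finite-energy data for every $\varepsilon$. As space-time measures, neither the mass nor the energy concentrates, at the origin or elsewhere.

Finite-energy solutions exist for all spherically symmetric data of finite energy. For $N=2,3$ and finite mass this is due to Jiang and Zhang [JZ]. Section 7 gives the standard argument in our setting.

Theorem 1 follows from a local statement. Let $I$ be an open interval and let $A\in C^\infty(I)$ be positive. On $(0,T)\times I$ consider
$$
(A\rho)_t+(A\rho u)_x=0,\qquad (A\rho u)_t+(A\rho u^2)_x+AF_x=0. \tag{1.4}
$$
Radial solutions of (1.1) satisfy (1.4) with $x=r$, $A=r^{N-1}$ and $F=p-\varepsilon\operatorname{div}\mathbf u$.

**Theorem 2.** *Let $\varepsilon\to0$ along a sequence, and let $(\rho,u,F)=(\rho^\varepsilon,u^\varepsilon,F^\varepsilon)$ be distributional solutions of (1.4) with $\rho\ge0$. Suppose that for every compact $K\subset I$,*
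$$
\operatorname*{ess\,sup}_{0<t<T}\int_K(\rho u^2+\rho^\gamma)\,dx+\int_0^T\!\!\int_K\Big(\varepsilon(u^2+u_x^2)+\frac{(F-p(\rho))^2}{\varepsilon}\Big)dx\,dt\le C_K, \tag{1.5}
$$
*with $C_K$ independent of $\varepsilon$. Then a subsequence of $(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)$ converges a.e., and in $L^q\times L^1$ on each $(0,T)\times K$ for every $q<\gamma+1$. The limit solves (1.4) with $F=p(\rho)$.*

Theorem 2 involves no initial or boundary conditions and no constitutive law for $F-p$. It therefore also gives the interior inviscid limit for radial no-slip flows in balls, annuli and exterior domains. For $A=1$ it removes smoothness, positivity of the density and condition (1.3) from the convergence theorem of [CP1]. To our knowledge this is new even in one dimension.

As in [CW], we do not prove uniqueness of the limit or a local energy inequality for it.

### Idea of the proof

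Let $A=1$ and $D=\partial_t+u\partial_x$. The classical effective velocity $w=u+\varepsilon\rho^{-1}(\log\rho)_x$ satisfies $\rho Dw+p_x=0$, because $\varepsilon D\log\rho=F-p$. We replace $\log\rho$ by a new unknown $\beta$ that solves
$$
\varepsilon D\beta=F-P,\qquad P=\tan^n\beta,\qquad \beta|_{t=0}=0.
$$
Then $w=u+\varepsilon\beta_x/\rho$ satisfies $\rho Dw+P_x=0$, and the auxiliary pressure $P$ relaxes to $p$.

The function $\beta$ has a derivative in $x$ even when $\rho$ has none. It is also *bounded*, which allows us to remove the geometric terms by integration by parts and to localize the construction. We then estimate the entropy production by evaluating each entropy at $(p,w)$ and the non-convective part of its flux at $(P,u)$. No derivative of the true density appears.

## 2. Preliminaries

In Sections 2–4, $(\rho,u,F)$ satisfies (1.4)–(1.5) with $\varepsilon\le1$. Constants $C$ are independent of $\varepsilon$, while $C_\varepsilon$ may depend on it. We write
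$$
p=p(\rho),\qquad a=A'/A,\qquad d=u_x+au .
$$
By (1.5), $\rho u$ is locally bounded in $L^\infty_tL^{2\gamma/(\gamma+1)}_x$. A subscript $\ell$ denotes convolution in $x$ with a standard mollifier $\omega_\ell\ge0$ supported in $[-\ell,\ell]$.

Let $Y$ be the mass function, defined by $Y_x=A\rho$ and $Y_t=-A\rho u$. After subtracting a constant, $|Y|\le C$ on each $(0,T)\times K$.

**Lemma 2.1.** *For every compact $K\subset I$, $\int_0^T\!\int_K\rho^{\gamma+1}\le C$.*

*Proof.* Let $M=A\rho u$ and $0\le\varphi\in C_c^\infty(I)$. The mollified equations give
$$
\begin{aligned}
\frac d{dt}\int\varphi Y_\ell M_\ell={}&\int\varphi\big[(A\rho)_\ell(Mu)_\ell-M_\ell^2\big]+\int\varphi(A\rho)_\ell(AF)_\ell\\
&+\int Y_\ell\big[\varphi'(Mu+AF)_\ell+\varphi(A'F)_\ell\big].
\end{aligned}
$$
The first bracket is nonnegative by Cauchy–Schwarz. Since $\gamma+1>2$, the inequalities of Jensen and Young give
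$$(A\rho)_\ell(AF)_\ell\ge C^{-1}\rho_\ell^{\gamma+1}-C-|(A(F-p))_\ell|^2.$$
The time integrals of the left side and of the last integral are bounded by (1.5). Let $\ell\to0$. ∎

For $f\in L^2_{\rm loc}$ define the distribution $Df=f_t+(uf)_x-u_xf$. Since $u\in L^2_tH^1_{\rm loc}$, the commutator lemma of DiPerna and Lions [DL] gives the chain rule
$$
D\Theta(f)=\nabla\Theta(f)\cdot Df. \tag{2.1}
$$
It holds for vector-valued $f\in L^2_{\rm loc}$ with $Df\in L^1_{\rm loc}$, and for $\Theta\in C^1$ with bounded gradient. We have $Dt=1$, $Dx=u$, $DY=0$ and $D\rho=-\rho d$, and $\rho\in L^2_{\rm loc}$ by Lemma 2.1. Functions that grow in $\rho$ are handled by truncation and dominated convergence. In particular, for smooth $\Theta(t,y)$,
$$
(A\rho\,\Theta(t,Y))_t+(A\rho u\,\Theta(t,Y))_x=A\rho\,\Theta_t(t,Y). \tag{2.2}
$$

**Lemma 2.2.** *If $F\in L^2_{\rm loc}$, then*
$$(\tfrac12A\rho u^2)_t+(\tfrac12A\rho u^3)_x+AuF_x=0,$$
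*where $AuF_x$ means $(AuF)_x-(Au)_xF$.*

*Proof.* Put $v=M_\ell/(A\rho)_\ell$ where $(A\rho)_\ell>0$, and $v=u$ elsewhere. As $v$ is a local average of $u$,
$$
|v(t,x)-u(t,x')|\le\int_{x-\ell}^{x+\ell}|u_x|\qquad\text{for }|x-x'|\le\ell. \tag{2.3}
$$
The functions $(A\rho)_\ell$ and $M_\ell$ are absolutely continuous in $t$, and their time derivatives vanish a.e. where $(A\rho)_\ell=0$. Differentiating $M_\ell^2/(2(A\rho)_\ell+\tau)$ and letting $\tau\downarrow0$ gives
$$\partial_t(\tfrac12(A\rho)_\ell v^2)=v\,\partial_tM_\ell-\tfrac12v^2\partial_t(A\rho)_\ell .$$
By (1.4), the right side equals
$$
-v(AF_x)_\ell-\tfrac12\partial_x(A\rho u^3)_\ell+\tfrac12\int\omega_\ell'(x-x')M(x')\,(u(x')-v(x))^2dx'.
$$
By (2.3), the local $L^1$ norm of the last term is at most $C\|u_x\|_{L^2}^2\operatorname{ess\,sup}_{t,x}\int_{x-\ell}^{x+\ell}|M|$, which tends to zero with $\ell$.

Also, $\|v-u\|_{L^2}\le C\ell\|u_x\|_{L^2}$ and $\ell(AF_x)_\ell\to0$ in $L^2$, locally. So we may replace $v$ by $u$ in the first term. Since $(AF_x)_\ell\to AF_x$ locally in $L^2_tH^{-1}_x$, the lemma follows as $\ell\to0$. ∎

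## 3. An effective velocity for rough densities

Fix an interval $I_0\Subset I$ and put $Q_0=(0,T)\times I_0$.

**Proposition 3.1.** *There is an odd integer $n=n(\gamma)\ge2\gamma/\theta$ with the following property. For each $\varepsilon$ there are functions $P$ and $w$ on $Q_0$, with $P$ bounded and absolutely continuous in $x$, such that*
$$
\xi=w-u,\qquad \Gamma=n\big(|P|^{1-1/n}+|P|^{1+1/n}\big)
$$
*satisfy*
$$
\varepsilon P_x=\Gamma\rho\xi,\qquad \rho Dw+P_x=R_0, \tag{3.1}
$$
$$
\iint_{Q_0}\big((P-p)^2+\Gamma\rho\xi^2\big)\le C\varepsilon, \tag{3.2}
$$
$$
\iint_{Q_0}\big(\rho\xi^2+|R_0|\big)\to0\quad\text{as }\varepsilon\to0. \tag{3.3}
$$
*Here $w=u$ where $\rho=0$. Where $\rho>0$, we have $w=AW(t,Y)$ with $W\in H^1(0,T;L^2_y)$, and $Dw$ means $AW_t(t,Y)+auw$.*

*Proof.* **Step 1: mass coordinates.** Choose intervals $I_0\Subset I_1\Subset I_2\Subset I$ and $\varphi\in C_c^\infty(I_2)$ with $\varphi=1/A$ on $I_1$. Put $Q_1=(0,T)\times I_1$ and
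$$
U=\varphi u,\qquad g=\varphi'u^2,\qquad \Psi(t,x)=\int_{-\infty}^xA\rho U\,dx' .
$$
The momentum equation gives
$$
\Psi_t+u\Psi_x=-\varphi AF+\int_{-\infty}^x\big(A\rho g+(\varphi A)'F\big)dx'. \tag{3.4}
$$
Both $Y$ and $\Psi$ have $t$-derivative in $L^2_tL^1_x$ and $x$-derivative in $L^\infty_tL^q_x$, where $q=2\gamma/(\gamma+1)>1$. Comparing with averages over intervals of length $\ell$ bounds their time increments by $C(\ell^{1-1/q}+|t-s|^{1/2}/\ell)$. Hence both are Hölder continuous on $[0,T]\times\bar I_2$, with an exponent depending only on $\gamma$.

Let $J$ be a compact interval containing $Y([0,T]\times\bar I_2)$ in its interior. For $y\in J$ let $X(t,y)$ be the smallest $x\in\bar I_2$ with $Y(t,x)\ge y$, or the right endpoint if there is none. Write $f^\sharp(t,y)=f(t,X(t,y))$.

The map $Y(t,\cdot)$ sends $A\rho\,dx$ to Lebesgue measure on its range, and $f^\sharp(t,Y)=f$ a.e. where $\rho>0$. The functions $U^\sharp$ and $g^\sharp$ vanish outside this range. Therefore $U^\sharp\in L^\infty_tL^2(J)$. Since $\int\rho u^4\le C\|u\|_\infty^2$, also $g^\sharp\in L^2_tL^2(J)$. Define
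$$
\Phi(t,y)=\int_{\min J}^yU^\sharp\,dy',\qquad G(t,y)=\int_{-\infty}^{\inf I_1}(\varphi A)'F\,dx+\int_{\min J}^yg^\sharp\,dy' .
$$
Then $\Phi\in L^\infty_tH^1(J)$ and $G\in L^2_tH^1(J)$. By (3.4),
$$
\Psi=\Phi(t,Y),\qquad D\Psi=G(t,Y)-F\quad\text{on }Q_1. \tag{3.5}
$$
For $x=X(t,y)$ we have $\Phi(t,y)=\Psi(t,x)$ and $|\Phi(s,y)-\Psi(s,x)|\le C|Y(t,x)-Y(s,x)|^{1/2}$. Consequently, for some $\alpha=\alpha(\gamma)\in(0,\frac12]$,
$$
|\Phi(t,y)-\Phi(s,y)|\le C|t-s|^\alpha . \tag{3.6}
$$

**Step 2: an ordinary differential equation.** Fix an odd integer $n>\max(2/\alpha,2\gamma/\theta)$, and let $\Pi(\beta)=\tan^n\beta$ on $(-\pi/2,\pi/2)$. Choose $\phi\in C_c^\infty(I_1)$ equal to $1$ on $I_0$ and monotone on each side of $I_0$. For $\delta\in(0,1)$, to be fixed below, define the damping rate
$$
\Lambda(t,x)=\Lambda_0+\frac{2n\|\phi'\|_\infty\|u(t)\|_{L^\infty(I_2)}}{\phi(x)+\delta}\,\mathbf 1_{x\notin I_0},\qquad \Lambda_0=\varepsilon^{-1/(8\gamma)} .
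$$
By (1.5) and the Sobolev inequality, uniformly in $\delta$,
$$
\varepsilon\iint_{Q_1}(\phi\Lambda)^2\le C,\qquad
|(\phi^n)'u|\le\tfrac12\Lambda\phi^{n-1}(\phi+\delta)\le\Lambda(\phi^n+\delta^n). \tag{3.7}
$$

Fix $x_0\in I_0$. We solve for $\sigma(t)\in H^1(J)$ the equation
$$
\sigma_t=G-\Pi(\beta)-\varepsilon V,\qquad \sigma(0)=\Phi(0), \tag{3.8}
$$
where
$$
\beta=\frac{\sigma-\Phi}{\varepsilon},\qquad V(t,y)=\int_{Y(t,x_0)}^y\Lambda^\sharp\beta_y\,dy' .
$$
On bounded subsets of $H^1(J)$ where $\|\beta\|_\infty$ stays away from $\pi/2$, the right side is Lipschitz in $\sigma$ with a constant in $L^2(0,T)$. Picard iteration therefore gives a local solution. Put $W=\sigma_y$ and $\zeta=\varepsilon\beta_y=W-U^\sharp$. Then
$$
W_t=g^\sharp-\big(\Pi'(\beta)/\varepsilon+\Lambda^\sharp\big)\zeta. \tag{3.9}
$$

The function $\Lambda^\sharp$ is nondecreasing as $y$ moves away from $Y(t,x_0)$ in either direction, and $|\beta|<\pi/2$. The second mean value theorem thus gives
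$$
|V(t,y)|\le\pi\sup_x\Lambda(t,x),\qquad |V(t,Y(t,x))|\le\pi\Lambda(t,x). \tag{3.10}
$$

We show that the solution is global. In the rest of this step, $C_\varepsilon$ is independent of $\delta$. Suppose $\beta(t,y)=\pi/2-\tau$ with $\tau\le1/2$, and let $s<t$ be the last time at which $\beta(s,y)=\pi/2-2\tau$. Integrating (3.8) over $(s,t)$ and using (3.6) and (3.10), we get
$$
\varepsilon\tau+C^{-1}\tau^{-n}(t-s)\le C_\varepsilon\delta^{-1}(t-s)^\alpha .
$$
The first term gives $t-s\ge(\tau\delta/C_\varepsilon)^{1/\alpha}$. The second then gives $\tau^{-(n+1-1/\alpha)}\le C_\varepsilon\delta^{-1/\alpha}$. The same argument applies near $-\pi/2$. Since $n>2/\alpha$, we conclude that
$$
\Pi'(\beta)\le C_\varepsilon\delta^{-2/\alpha}.
$$
Multiply (3.9) by $W$ and use $\zeta W\ge\frac12\zeta^2-\frac12(U^\sharp)^2$. This gives
$$
\sup_t\int_JW^2\,dy+\iint\Lambda^\sharp\zeta^2\,dy\,dt\le C_\varepsilon\delta^{-2/\alpha}.
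$$
So the solution exists on $[0,T]$, and $\sigma\in H^1(0,T;H^1(J))$. Using $n>2/\alpha$ again, we fix $\delta=\delta(\varepsilon)$ so small that
$$
\delta^n\iint\Lambda^\sharp\zeta^2\,dy\,dt\le1. \tag{3.11}
$$

**Step 3: return to the variable $x$.** Compose $\beta,V,W,\zeta$ with $y=Y(t,x)$, keeping the same names. The functions $W$ and $\zeta$ are needed only where $\rho>0$. Put $P=\Pi(\beta)$, so that $\Pi'(\beta)=\Gamma\ge|P|$.

Approximating $\sigma$ by smooth functions in $H^1(0,T;H^1(J))$ shows that $D[\sigma(t,Y)]=\sigma_t(t,Y)$. With (3.5) we obtain, on all of $Q_1$ including the vacuum set,
$$
\varepsilon D\beta=F-P-\varepsilon V,\qquad \varepsilon\beta_x=A\rho\zeta,\qquad V_x=\Lambda\beta_x. \tag{3.12}
$$

**Step 4: $P$ is close to $p$.** For $z\ge0$ define the $C^1$ function
$$
H(\beta,z)=\int_{\Pi^{-1}(z)}^\beta(\Pi(s)-z)\,ds .
$$
Then $H_\beta=P-z$ and $H_z=\Pi^{-1}(z)-\beta$. Moreover,
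$$
0\le H\le\pi|P-z|,\qquad z|H_z|\le C|P-z|. \tag{3.13}
$$
The last bound follows from $|H_z|\le\pi$ if $|P-z|\ge z/2$. Otherwise it follows from the mean value theorem and $\Pi'\ge|\Pi|$.

We do not yet know that $p\in L^2$, so we truncate it. Let $\hat p$ be a smooth, concave, eventually constant function of $p$ that equals $p$ for $p\le1+\sup|P|$. Then
$$
|D\hat p|\le\gamma\hat p|d|,\qquad (P-\hat p)(p-P)\le-(P-\hat p)^2 .
$$
By (2.1), (3.12) and (3.13), the function $H=H(\beta,\hat p)$ satisfies
$$
H_t+(uH)_x+\frac{(P-\hat p)^2}{\varepsilon}\le C|P-\hat p|\Big(|u|+|u_x|+\frac{|F-p|}{\varepsilon}+|V|\Big).
$$
Test with $\phi^2$. As $t\downarrow0$, $P\to0$ uniformly, so the initial term is at most $C\operatorname{ess\,sup}_t\int\phi^2p\le C$. The flux term is at most $C\phi|u||P-\hat p|$. Young's inequality, (1.5), (3.7) and (3.10) now give $\iint\phi^2(P-\hat p)^2\le C\varepsilon$. Removing the truncation by Fatou's lemma, we obtain
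$$
\iint_{Q_1}\phi^2\big((P-p)^2+(F-P-\varepsilon V)^2\big)\le C\varepsilon. \tag{3.14}
$$
In particular $p\in L^2(Q_0)$. Since $I_0$ was arbitrary, $F\in L^2((0,T)\times K)$ for every compact $K\subset I$. Thus Lemma 2.2 applies.

**Step 5: the dissipation estimate.** On $Q_1$, multiplying the identity of Lemma 2.2 by $A^{-2}$ gives
$$
(\tfrac12A\rho U^2)_t+(\tfrac12A\rho uU^2)_x+UF_x=A\rho gU .
$$
Approximate $W$ by smooth functions in $H^1(0,T;L^2(J))$. Then (2.2), (3.9) and (3.12) give
$$
(\tfrac12A\rho W^2)_t+(\tfrac12A\rho uW^2)_x+W(P+\varepsilon V)_x=A\rho gW .
$$
The flux passes to the limit here because $u\in L^2_tL^\infty_x$.

Put $Z=\frac12A\rho(W^2-U^2)=\frac12A\rho\zeta^2+\varepsilon U\beta_x$. Subtracting the two identities,
$$
Z_t+(uZ)_x+(\Gamma/\varepsilon+\Lambda)A\rho\zeta^2=U(F-P-\varepsilon V)_x+\varepsilon g\beta_x .
$$
Test with $\phi^n$. We have $\int\phi^nZ\,dx\ge-C$ for a.e. $t$, and its limit as $t\downarrow0$ is at most $\frac12\|\Phi_y(0)\|_{L^2}^2\le C$. Integrating by parts in the terms containing $\beta_x$, we find
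$$
\begin{aligned}
\iint\phi^n(\Gamma/\varepsilon+\Lambda)A\rho\zeta^2\le{}& C+\frac12\iint|(\phi^n)'u|\,A\rho\zeta^2+\iint|(\phi^nU)_x|\,|F-P-\varepsilon V|\\
&+\varepsilon\iint|\beta|\,\big|\big((\phi^n)'uU+\phi^ng\big)_x\big| .
\end{aligned}
$$
We bound the three integrals on the right.

- By (3.7) and (3.11), the first is at most half of the left side plus $\frac12$. The left side is finite by Step 2.
- By (3.14), the second is at most $C\sqrt\varepsilon\,\|u\|_{L^2_tH^1(I_1)}\le C$.
- Since $|\beta|<\pi/2$, the third is at most $C\varepsilon\|u\|^2_{L^2_tH^1(I_1)}\le C$.

Hence
$$
\iint_{Q_0}(\Gamma/\varepsilon+\Lambda_0)\,\rho\zeta^2\le C. \tag{3.15}
$$

**Step 6: conclusion.** Put $w=AW$ where $\rho>0$, so that $\xi=A\zeta$ there. On $Q_0$ we have $Ag=-au^2$ and $\Lambda=\Lambda_0$. Therefore (3.9) and (3.12) give (3.1) with
$$
R_0=(au-\Lambda_0)\rho\xi .
$$
Estimate (3.2) follows from (3.14) and (3.15). Also $\iint\rho\xi^2\le C/\Lambda_0\to0$, and hence $\rho u\xi\to0$ in $L^1(Q_0)$.

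Finally, $\sqrt\rho\le C|P|^{1/(2\gamma)}+C|P-p|^{1/(2\gamma)}$. Hölder's inequality, (3.2) and $\Gamma\ge|P|$ yield
$$
\iint_{Q_0}\rho|\xi|\le C\Big(\iint_{Q_0}|P|\rho\xi^2\Big)^{1/(2\gamma)}+C\Big(\iint_{Q_0}(P-p)^2\Big)^{1/(4\gamma)}\le C\varepsilon^{1/(4\gamma)} .
$$
So $\Lambda_0\rho\xi\to0$ in $L^1(Q_0)$, which proves (3.3). ∎

## 4. Entropy production

We use the weak entropies of [LPT]. Put
$$
c=\rho^\theta,\qquad b=\frac{3-\gamma}{2(\gamma-1)}>-\frac12,\qquad j(s)=c_b(1-s^2)^b\,\mathbf 1_{|s|<1},
$$
where $c_b$ is chosen so that $\int j=1$. For $\psi\in C_c^\infty(\mathbb R)$ define
$$
h=\int\psi(u+cs)j(s)\,ds,\qquad k=\theta\rho c\int s\,\psi(u+cs)j(s)\,ds .
$$
The entropy and its flux are $\eta=\rho h$ and $q=u\eta+k$.

Differentiation gives $k_u=\rho^2h_\rho$, and an integration by parts in $s$ gives $k_\rho=p'(\rho)h_u$. We regard $h,k,\eta$ as functions of $(p,u)$, and extend $h$ evenly and $k$ oddly to $p<0$. Then $k\in C^1(\mathbb R^2)$ and
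$$
k_p=h_u,\qquad k_{up}=h_{uu},\qquad k_{uu}=\theta\rho c\,h_{uc}\quad(\text{the last for }p\ge0). \tag{4.1}
$$

For $L\ge1$, replace $\psi$ by $\psi_L(s)=L\psi(s/L)$. With $\vartheta(c)=\min(c^{1/2},c^{-1/2})$ and $C$ independent of $L$, we have
$$
|h_u|\le C,\qquad |h_{uu}|\le CL^{-1},\qquad |h_{uc}|\le CL^{-1/2}\vartheta(c). \tag{4.2}
$$
To see the last bound, note that $h_{uc}=\int s\,\psi_L''(u+cs)j(s)\,ds$. This is $O(cL^{-2})$ because $j$ is even. It is also $O(L^{-1}(L/c)^{1/2})$, because $j$ has mass at most $C\ell^{1/2}$ on any interval of length $\ell$.

All these functions vanish unless $|u|\le c+CL$. It follows that, for $p\ge0$,
$$
|\eta|\le C\rho(|u|+c),\qquad |k|+|uk_u|\le Cp,\qquad |\eta|+|u\eta|+|k|\le C_L\,\rho(1+c^{1/2}). \tag{4.3}
$$
For the bound on $uk_u$, use $|k_u|\le Cp/L$ when $c\le L$ and $|k_u|\le C\rho c$ when $c\ge L$.

**Proposition 4.1.** *The entropy pair generated by $\psi_L$, evaluated on the solution, satisfies on $Q_0$*
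$$
\eta_t+q_x+au(\eta+k_u)=R^\varepsilon+\operatorname{div}_{t,x}S^\varepsilon .
$$
*Here $S^\varepsilon\to0$ in $L^{5/4}(Q_0)$, and $\limsup_{\varepsilon\to0}\|R^\varepsilon\|_{L^1(Q_0)}\le CL^{-1/2}$ with $C$ independent of $L$.*

*Proof.* By (2.1) and (3.1),
$$
\eta(p,w)_t+(u\,\eta(p,w))_x+au\,\eta(p,w)=-k_u(p,w)\,d+h_u(p,w)(R_0-P_x).
$$
To justify this, first replace $W$ by smooth approximations in $H^1(0,T;L^2(J))$. The chain rule then applies, because $|\eta|+\rho|\eta_\rho|+|\eta_u|\le C_L(\rho+p)\in L^2(Q_0)$. Every term vanishes where $\rho=0$, and every term passes to the limit.

Next, by (4.1),
$$
k(P,u)_x+au\,k_u(P,u)=k_u(P,u)\,d+h_u(P,u)P_x .
$$
Adding the two equations gives the key identity
$$
\begin{aligned}
&\eta(p,w)_t+\big(u\,\eta(p,w)+k(P,u)\big)_x+au\big(\eta(p,w)+k_u(P,u)\big)\\
&\qquad=R_1+R_2+h_u(p,w)R_0,
\end{aligned} \tag{4.4}
$$
where
$$
R_1=\big(k_u(P,u)-k_u(p,w)\big)d,\qquad R_2=\big(h_u(P,u)-h_u(p,w)\big)P_x .
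$$
The last term of (4.4) tends to zero in $L^1$ by (3.3).

*Estimate of $R_1$.* Let $p_-=\min(p,|P|)$, with corresponding values $\rho_-$ and $c_-$. Both $|P-p_-|$ and $|p-p_-|$ are at most $|P-p|$, and $(\rho_-c_-)^2=\rho_-p_-/\kappa\le C\rho\Gamma$. Pass from $(P,u)$ to $(p,w)$ through $(p_-,u)$ and $(p_-,w)$. By (4.1) and (4.2),
$$
|R_1|\le CL^{-1/2}\big(|P-p|+\sqrt{\Gamma\rho}\,|\xi|\big)|d| .
$$
Hence $\|R_1\|_{L^1}\le CL^{-1/2}$ by (3.2) and (1.5).

*Estimate of $R_2$.* Let $\tilde c$ be the value of $c$ at pressure $|P|$, and put $\Delta=|\int_{\tilde c}^c\vartheta|$. By (4.2) and (3.1),
$$
|R_2|\le CL^{-1/2}\varepsilon^{-1}\Gamma\rho\,(\xi^2+\Delta^2).
$$
Let $c_+=\max(c,\tilde c)$, with corresponding values $\rho_+$ and $p_+$. Since $\vartheta(s)\le\vartheta(c_+)(c_+/s)^{1/2}$ for $s\le c_+$, we have $\Delta\le2\vartheta(c_+)|c-\tilde c|$. Since $p=\kappa c^{\gamma/\theta}$ and $n\ge2\gamma/\theta$, we have $\Gamma\le Cp_+/\vartheta(c_+)$. Therefore
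$$
\Gamma\rho\Delta^2\le Cp_+\rho_+|c-\tilde c|^2\le C\Big(p_+\frac{|c-\tilde c|}{c_+}\Big)^2\le C(p-P)^2 .
$$
Hence $\|R_2\|_{L^1}\le CL^{-1/2}$ by (3.2).

It remains to replace $(p,w)$ and $(P,u)$ by $(p,u)$ on the left of (4.4). There are three errors.

- The function $(1+|u|)\,|\eta(p,w)-\eta(p,u)|$ is at most $C(1+|u|)\rho|\xi|$, so it tends to zero in $L^1$. It is also at most $C_L\rho(1+|u|)$, which is bounded in $L^{4/3}$. So it tends to zero in $L^{5/4}$.
- $|k(P,u)-k(p,u)|\le C|P-p|$, which tends to zero in $L^2$.
- $|u|\,|k_u(P,u)-k_u(p,u)|\le CL^{-1}|u||P-p|$, whose $L^1$ norm is at most $CL^{-1}$.

This proves the proposition. ∎

## 5. Reduction of the Young measure

The compactness framework of [CP1] includes a bound on $\rho|u|^3$, which we do not have. We therefore prove the reduction under weaker moment assumptions. The argument for $\gamma\ge3$ adapts [LPT]. For $\gamma<3$ we adapt [LPS], using test functions with vanishing moments in place of fractional derivatives.

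**Lemma 5.1.** *Let $\nu$ be a probability measure on the states $(\rho,\rho u)$, with the vacuum represented by $(0,0)$. Write $\langle\cdot\rangle$ for its average. Suppose that $\langle\rho^{\gamma+1}+\rho u^2\rangle<\infty$ and*
$$
\langle\eta_1q_2-\eta_2q_1\rangle=\langle\eta_1\rangle\langle q_2\rangle-\langle\eta_2\rangle\langle q_1\rangle \tag{5.1}
$$
*for all pairs generated by $\psi_1,\psi_2\in C_c^\infty(\mathbb R)$. Then $\nu$ is a Dirac mass.*

*Proof.* Let $\chi(s)=c_b(c^2-(s-u)^2)^b$ on the interval $(u-c,u+c)$, and $\chi=0$ elsewhere. Then $\int\chi=\rho$, $\int s\chi=\rho u$, and
$$
\eta=\int\chi\psi\,ds,\qquad q=\int(\theta s+(1-\theta)u)\chi\psi\,ds .
$$
We may assume that $\nu$ is not concentrated at the vacuum. Let $S$ be the union of the intervals of the non-vacuum states in $\operatorname{supp}\nu$. On the open set $S$, the function $\bar\chi=\langle\chi\rangle$ is locally bounded below by positive constants.

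*Case $\gamma\ge3$, that is, $\theta\ge1$.* On a component $S_0$ of $S$ put
$$
v(s)=\frac{\langle u\chi(s)\rangle}{\bar\chi(s)},\qquad \mathcal C(s,s')=\frac{\langle\chi(s)\chi(s')\rangle}{\bar\chi(s)\bar\chi(s')}-1\ge-1 .
$$
Relation (5.1) says that, for a.e. $(s,s')$,
$$
\theta(s'-s)\,\mathcal C(s,s')=(1-\theta)\big(v(s')-v(s)\big). \tag{5.2}
$$
We claim that $\mathcal C=0$. This is clear if $\theta=1$, so let $\theta>1$. For $0\le\varphi\in C_c^\infty(S_0)$, Tonelli's theorem and Jensen's inequality give
$$
\iiint\varphi(z)\,\omega_\ell(y)\,\omega_\ell(y')\,\mathcal C(z+y,z+y')\,dz\,dy\,dy'\ge0 .
$$
Insert (5.2), move the difference quotient onto $\varphi$, and let $\ell\to0$. This gives $\int v\varphi'\ge0$, so $v$ is nonincreasing on $S_0$.

Let $\langle\cdot\rangle_0$ denote the integral over the states whose interval lies in $S_0$. Then
$$
\iint_{S_0^2}(s'-s)\big(v(s')-v(s)\big)\bar\chi(s)\bar\chi(s')\,ds\,ds'=2\big(\langle\rho\rangle_0\langle\rho u^2\rangle_0-\langle\rho u\rangle_0^2\big)\ge0 .
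$$
Hence $v$ is constant, and the claim follows.

Thus $\eta$ has variance zero whenever $\psi$ is supported in $S_0$. All states in $\operatorname{supp}\nu$ therefore have the same nonzero function $\chi|_{S_0}$, and so they coincide.

*Case $1<\gamma<3$, that is, $b>0$.* Now $\chi\le Cc^{2b}=C\rho^{1-\theta}$, so $\bar\chi$ is bounded and continuous. Fix an integer $M\ge2b+2$ and choose $\phi_1,\phi_2,\phi_3\in C_c^\infty(-1,1)$ as follows:

- $\int\phi_1=1$;
- $\phi_2\not\equiv0$ is even and orthogonal to the polynomials of degree at most $M$;
- $\phi_3=\phi_2'$.

For each state put
$$
T\phi(z)=\int\chi(s)\,\phi\Big(\frac{s-z}{\ell}\Big)ds,\qquad \mathsf d=1+\frac{\operatorname{dist}(z,\{u-c,u+c\})}{\ell}.
$$
Away from $u\pm c$ we have $|\chi^{(i)}(s)|\le C_ic^b\operatorname{dist}(s,\{u\pm c\})^{b-i}$. Hence $|T\phi|\le Cc^b\ell^{b+1}\mathsf d^{\,b}$ for $\phi=\phi_1,s\phi_1$. Taylor's formula gives the stronger bound
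$$
|T\phi|\le Cc^b\ell^{b+1}\mathsf d^{\,b-M}\qquad\text{for }\phi=\phi_2,\ \phi_3,\ s\phi_2,\ s\phi_3. \tag{5.3}
$$

Let $(\eta_i,q_i)$ be generated by $\phi_i((\cdot-z)/\ell)$, and put
$$B_{ij}(z)=\langle T\phi_i\,T(s\phi_j)-T\phi_j\,T(s\phi_i)\rangle .$$
By (5.1), $\theta\ell B_{ij}=\langle\eta_i\rangle\langle q_j\rangle-\langle\eta_j\rangle\langle q_i\rangle$. Therefore
$$
\langle\eta_1\rangle B_{23}=\langle\eta_2\rangle B_{13}-\langle\eta_3\rangle B_{12}.
$$
For $i=2,3$ the bounds above give $|B_{1i}|\le C\ell^{2b+2}$ and $\int|\langle\eta_i\rangle|\,dz\le C\ell^{b+2}$. Thus
$$
\ell^{-2b-4}\int\langle\eta_1\rangle B_{23}\,dz=O(\ell^b)\to0. \tag{5.4}
$$

We now compute this limit directly. The function $\ell^{-1}\langle\eta_1\rangle$ is bounded and converges locally uniformly to $\bar\chi$. At $z=u-c+\ell y$,
$$
\ell^{-b-1}T\phi\to c_b(2c)^b\,\mathcal I\phi(y),\qquad \mathcal I\phi(y)=\int(y+s)_+^b\phi(s)\,ds .
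$$
Let $f=\mathcal I\phi_2$, which is not identically zero, as one sees from its Laplace transform. Let $f_1(y)=\int(y+s)_+^{b+1}\phi_2(s)\,ds$. Then $f_1'=(b+1)f$ and
$$
\mathcal I\phi_3=-f',\qquad \mathcal I(s\phi_2)=f_1-yf,\qquad \mathcal I(s\phi_3)=yf'-(b+1)f .
$$
It follows that
$$
\int\big(\mathcal I\phi_2\,\mathcal I(s\phi_3)-\mathcal I\phi_3\,\mathcal I(s\phi_2)\big)dy=-2(b+1)\int f^2\,dy\ne0 .
$$
The endpoint $u+c$ gives the same constant, because $\phi_2$ is even. By (5.3), dominated convergence applies in (5.4), and we obtain
$$
\big\langle c^{2b}\big(\bar\chi(u-c)+\bar\chi(u+c)\big)\big\rangle=0 .
$$

So $\bar\chi(u\pm c)=0$ for every non-vacuum state in $\operatorname{supp}\nu$. The interval of such a state is therefore a component of $S$. Distinct states have disjoint intervals, so there are countably many, and one of them has mass $m>0$.

Apply (5.1) with $0\le\psi_1\not\equiv0$ supported in its interval and $\psi_2=s\psi_1$. At this state,
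$$\eta_1q_2-\eta_2q_1=\theta\Big[\int\chi\psi_1\int s^2\chi\psi_1-\Big(\int s\chi\psi_1\Big)^2\Big]>0 .$$
Both pairs vanish at all other states in the support. Hence $m=m^2$, so $m=1$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** Pass to a subsequence along which $(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)$ generates a Young measure $\nu_{t,x}$. By Lemma 2.1, (1.5) and lower semicontinuity, $\langle\rho^{\gamma+1}+\rho u^2\rangle<\infty$ for a.e. $(t,x)$. In particular, the only vacuum state charged is $(0,0)$.

Fix $\psi\in C_c^\infty(\mathbb R)$. By (4.3) and Lemma 2.1, $(\eta,q)$ is bounded in $L^s(Q_0)$ with $s=(2+2\theta)/(1+\theta/2)>2$. By Proposition 4.1 with $L=1$, $\eta_t+q_x$ is precompact in $W^{-1,5/4}(Q_0)$. It is also bounded in $W^{-1,s}(Q_0)$, so by interpolation it is precompact in $H^{-1}_{\rm loc}$.

The div–curl lemma [Mu, Ta] now gives (5.1) for a.e. $(t,x)$, first for a countable dense set of generators and then for all of them. By Lemma 5.1, $\nu_{t,x}$ is a Dirac mass. So $(\rho^\varepsilon,\rho^\varepsilon u^\varepsilon)$ converges locally in measure, and a.e. along a further subsequence. We write the limit as $(\rho,\rho u)$, with $u=0$ where $\rho=0$. The uniform bounds give the stated convergence in norm, and with it the mass equation. Fatou's lemma gives $\rho u^2\in L^\infty_tL^1_{\rm loc}$.

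Since $\rho^\varepsilon(u^\varepsilon)^2$ might concentrate, we derive the momentum equation from the entropies. Choose $\psi$ with $\psi(s)=s$ on $[-1,1]$. For fixed $L$, the functions $\eta$, $q$ and $u(\eta+k_u)$ generated by $\psi_L$ are continuous in $(\rho,\rho u)$ and bounded by $C_L(\rho+p)$. Hence they converge in $L^1(Q_0)$. By Proposition 4.1, for the limit,
$$
\eta_t+q_x+au(\eta+k_u)
$$
is a measure on $Q_0$ of total variation at most $CL^{-1/2}$.

Where $|u|+c<L$ we have $\eta=\rho u$, $q=\rho u^2+p$ and $k_u=0$. Let $L\to\infty$, using the first two bounds in (4.3) for dominated convergence. This gives
$$
(\rho u)_t+(\rho u^2+p)_x+a\rho u^2=0,
$$
which is the second equation of (1.4) with $F=p$. ∎

**Proof of Theorem 1.** Since $|\nabla\mathbf u|^2=u_r^2+(N-1)u^2/r^2$, inequality (1.2) implies (1.5) on $I=(0,\infty)$ with $A=r^{N-1}$. Apply Theorem 2 for every $T$ and take a diagonal subsequence. The energy bound for the limit follows from Fatou's lemma. By (1.2), $\rho^\varepsilon$ and $\rho^\varepsilon\mathbf u^\varepsilon$ are uniformly integrable on $(0,T)\times B_R$. So they converge in $L^1$ there, and the mass equation holds with its initial condition.

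*Kinetic energy away from the origin.* Along a subsequence, $A(\rho^\varepsilon(u^\varepsilon)^2-\rho u^2)$ converges weakly to a measure $\mathfrak m\ge0$ on $(0,\infty)^2$. Subtracting the Euler momentum equation from the viscous one gives $\partial_r\mathfrak m=0$. By (1.2), $\mathfrak m$ has finite mass on each strip $(0,T)\times(0,\infty)$. Hence $\mathfrak m=0$.

Since $(\rho u^2-\rho^\varepsilon(u^\varepsilon)^2)_+\to0$ by dominated convergence, it follows that $\rho^\varepsilon(u^\varepsilon)^2\to\rho u^2$ in $L^1_{\rm loc}((0,\infty)^2)$. This convergence extends up to $t=0$, because the energy is bounded uniformly in time.

*The momentum equation across the origin.* We argue as in [JZ, Sc, CW]. Given a vector test function $\boldsymbol\varphi$, let $\varphi(t,r)$ be the mean of $\boldsymbol\varphi\cdot\mathbf x/r$ over the sphere of radius $r$. Then $\varphi$ is smooth and $\varphi(t,0)=0$. The weak form of the momentum equation reads
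$$
\iint\Big(\rho u\varphi_t+\rho u^2\varphi_r+F\Big(\varphi_r+\frac{N-1}r\varphi\Big)\Big)A\,dr\,dt+\int m_0\,\varphi(0,r)A\,dr=0, \tag{6.1}
$$
where $\mathbf m_0=m_0\mathbf x/r$.

If $\varphi$ vanishes near $r=0$, the convergence already proved gives (6.1) for the limit, with $F=p$. For general $\varphi$, apply this to $\varphi\,\phi(r/\ell)$, where $\phi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The $r$-derivative of this function and its quotient by $r$ are bounded uniformly in $\ell$. So (6.1) follows by dominated convergence as $\ell\to0$.

*No concentration at the origin.* In (6.1) take $\varphi=\tau(t)\,r\,(1-\phi(r))$ with $0\le\tau\in C_c^\infty(0,\infty)$, both for the viscous solutions and for the limit. The viscous term tends to zero. The term containing $\varphi_t$ and the integrals over $r\ge1$ converge. Therefore
$$
\int\tau\int_{B_1}\big(\rho^\varepsilon|\mathbf u^\varepsilon|^2+Np(\rho^\varepsilon)\big)\,d\mathbf x\,dt\to\int\tau\int_{B_1}\big(\rho|\mathbf u|^2+Np(\rho)\big)\,d\mathbf x\,dt .
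$$
As above, the negative parts of $\rho^\varepsilon|\mathbf u^\varepsilon|^2-\rho|\mathbf u|^2$ and of $p(\rho^\varepsilon)-p(\rho)$ tend to zero in $L^1$. So both differences tend to zero in $L^1((0,T)\times B_R)$. Together with the a.e. convergence of $\rho^\varepsilon$, and of $\mathbf u^\varepsilon$ on $\{\rho>0\}$, this gives the convergence stated in Theorem 1. ∎

## 7. Existence of the viscous solutions

**Proposition 7.1.** *For $N\ge2$, $\gamma>1$, $\bar\rho\ge0$ and $\varepsilon>0$, all spherically symmetric data with $E[\rho_0,\mathbf m_0]<\infty$ admit a finite-energy solution.*

*Proof.* We follow the method of [L, JZ]. On the annuli $1/i<r<i$, choose smooth data with positive density and compactly supported velocity. We require that the densities converge to $\rho_0$ in $L^\gamma_{\rm loc}$, the momenta converge to $\mathbf m_0$ in $L^1_{\rm loc}$, and the energies converge. The no-slip problem on an annulus has a global strong radial solution for such data [FJN]. Extend these solutions $(\rho_i,u_i)$ by zero.

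The energy identity and Lemma 2.1 give uniform local bounds in $r>0$. Along a subsequence, $u_i\rightharpoonup u$ in $L^2_tH^1_{\rm loc}$. By the equations, $\rho_i$, $\sqrt{\rho_i}$ and $\rho_iu_i$ converge in $C_tH^{-1}_{\rm loc}$, to $\rho$, some $S$, and $\rho u$ respectively. Denote weak limits by bars. The limit solves (1.4) with $F=\bar p-\varepsilon d$, and the mass equation holds across the origin.

Lions's effective viscous flux identity $\overline{F\sqrt\rho}=FS$ holds. Indeed, the potentials $\Psi_i$ of (3.4) converge uniformly. It suffices to pass to the limit in the transport equation for $\sqrt{\rho_i}\,\Psi_i$ and compare the result with the equation for $S\Psi$ given by (2.1). By monotonicity,
$$
\varepsilon\big(\overline{d\sqrt\rho}-dS\big)=\overline{p\sqrt\rho}-\bar pS\ge0 .
$$
Hence $z=\sqrt\rho-S\ge0$ satisfies $Dz\le-\frac12zd$, and so
$$(Az^2)_t+(Auz^2)_r\le0.$$
Since $z^2\le\rho-S^2$ and the initial densities converge strongly, $z(t)\to0$ in $L^2_{\rm loc}$ as $t\downarrow0$.

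Let $Y=\int_0^rA\rho$ and $0\le\varphi\in C_c^\infty(0,\infty)$. Then $D\varphi(Y)=0$, the function $\varphi(Y)$ vanishes near $r=0$ uniformly in $t$, and $\int A\rho(1+|u|)\varphi(Y)\,dr\le C$. Multiplying the inequality by $\varphi(Y)$ and cutting off at infinity gives $\int Az^2\varphi(Y)\,dr=0$. Since $Y>0$ a.e. where $\rho>0$, we conclude that $z=0$.

Thus $\rho_i\to\rho$ strongly and $\bar p=p(\rho)$. The cut-off argument following (6.1) extends the momentum equation across the origin, and (1.2) follows by lower semicontinuity. ∎

## References

[BD] D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, *Comm. Math. Phys.* 238 (2003), 211–223.

[CCVW] G. Chen, J. Cheng, A. F. Vasseur, Y. Wang, Uniqueness and stability of planar shock wave to 2D compressible Euler equations in the vanishing viscosity limit of compressible Navier–Stokes equations, arXiv:2610.10341.

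[CHWY] G.-Q. Chen, L. He, Y. Wang, D. Yuan, Global solutions of the compressible Euler–Poisson equations with large initial data of spherical symmetry, arXiv:2101.03597.

[CKV] G. Chen, M.-J. Kang, A. F. Vasseur, From Navier–Stokes to BV solutions of the barotropic Euler equations, preprint, 2024.

[CP1] G.-Q. Chen, M. Perepelitsa, Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow, *Comm. Pure Appl. Math.* 63 (2010), 1469–1504.

[CP2] G.-Q. Chen, M. Perepelitsa, Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data, *Comm. Math. Phys.* 338 (2015), 771–800.

[CS] G.-Q. Chen, M. Schrecker, Vanishing viscosity approach to the compressible Euler equations for transonic nozzle and spherically symmetric flows, *Arch. Ration. Mech. Anal.* 229 (2018), 1239–1279.

[CW] G.-Q. Chen, Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, *Arch. Ration. Mech. Anal.* 243 (2022); arXiv:2005.13725.

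[DL] R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, *Invent. Math.* 98 (1989), 511–547.

[FJN] J. Fan, S. Jiang, G. Ni, Uniform boundedness of the radially symmetric solutions of the Navier–Stokes equations for isentropic compressible fluids, *Osaka J. Math.* 46 (2009), 863–876.

[HPW] F. Huang, R. Pan, T. Wang, Y. Wang, X. Zhai, Vanishing viscosity limit for isentropic Navier–Stokes equations with density-dependent viscosity, arXiv:1009.3978.

[JZ] S. Jiang, P. Zhang, On spherically symmetric solutions of the compressible isentropic Navier–Stokes equations, *Comm. Math. Phys.* 215 (2001), 559–581.

[Ka] Ya. Kanel', On a model system of equations of one-dimensional gas motion, *Differ. Uravn.* 4 (1968), 721–734.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[LPS] P.-L. Lions, B. Perthame, P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, *Comm. Pure Appl. Math.* 49 (1996), 599–638.

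[LPT] P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, *Comm. Math. Phys.* 163 (1994), 415–431.

[LW] P. G. LeFloch, M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, *J. Math. Pures Appl.* 88 (2007).

[Mu] F. Murat, Compacité par compensation, *Ann. Scuola Norm. Sup. Pisa* 5 (1978), 489–507.

[Sc] M. Schrecker, Spherically symmetric solutions of the multidimensional, compressible, isentropic Euler equations, *Trans. Amer. Math. Soc.* 373 (2020), 727–746.

[SS] M. Schrecker, S. Schulz, Vanishing viscosity limit of the compressible Navier–Stokes equations with general pressure law, arXiv:1810.07636.

[Ta] L. Tartar, Compensated compactness and applications to partial differential equations, in *Nonlinear Analysis and Mechanics: Heriot–Watt Symposium*, Vol. IV, Pitman, 1979.
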